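\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title[Multiplicative coalescents with multiple mergers]{Multiplicative coalescents with multiple mergers and the phase transition of exchangeable dynamic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how large components first form in a graph on $n$ vertices that grows by the Poissonian addition of arbitrary exchangeable random graphs. We classify all scaling limits of the susceptibility, jointly with the component sizes divided by $\sqrt n$. The limits are Feller processes, which we call multiplicative $\Xi$-coalescents. They are in bijection with the finite measures on a compact space, and we give a necessary and sufficient condition for convergence to each of them. For the $\Lambda$-dynamic random graphs of Alberti, Boenkost and Cordero, a nontrivial limit exists if and only if a transform of $\Lambda$ varies regularly. In their beta case we obtain the analogue of Aldous's theorem on the critical window. At times of order $n^{\alpha/2-1}$, the largest components have order $\sqrt n$ and converge to an $\ell^2$-valued coalescent with multiple mergers. We encode this process by excursions, simultaneously for all times, and show that a single dominant block emerges from it.
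\end{abstract}

\maketitle

\section{Introduction}

The phase transition is the central event in the evolution of a random graph. In the dynamic Erd\H os--R\'enyi graph on $n$ vertices, the \emph{susceptibility}, that is, the mean size of the component of a random vertex, is close to $1/(1-t)$ at time $t/n$ for $t<1$. For $t>1$ there is a giant component \cite{ER}. Aldous \cite{Aldous} showed that in between, the rescaled component sizes follow the \emph{multiplicative coalescent}, in which two blocks merge at a rate equal to the product of their masses. Its eternal versions were classified in \cite{AL} and have since appeared as limits of many graph models. All their mergers are binary.

In population genetics, the step from binary to multiple mergers was taken long ago. Kingman's coalescent is one member of the families of $\Lambda$-coalescents \cite{Pitman,Sagitov} and $\Xi$-coalescents \cite{Schweinsberg}. M\"ohle and Sagitov \cite{MS} identified the latter as the limiting genealogies of exchangeable population models.

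Exchangeable graph processes, whose structure was studied by Crane \cite{Crane}, may likewise add many edges at once. Alberti, Boenkost and Cordero \cite{ABC} introduced a natural class of them, the $\Theta$-dynamic random graphs, modelled on the $\Lambda$-coalescent. They recall two basic results on the Erd\H os--R\'enyi process: Smoluchowski's equation for the small components, and the description of the large ones by excursions \cite{Aldous,BM}. When $\Theta$ is given by a beta measure with parameter $\alpha\in(0,1)$, they prove the analogue of the first result, with stable fluctuations, on the time scale $n^{\alpha-1}$. The analogue of the second is not treated there. As we shall see, it takes place on a much shorter time scale and requires a new limit object.

We construct this object and prove a theorem of M\"ohle--Sagitov type for random graphs. Consider any process that adds exchangeable random graphs at the times of a Poisson process. We assume neither consistency in $n$ nor any moment or regularity condition. There is always a time scale on which the susceptibility starts to grow. On this scale, the susceptibility and the component sizes divided by $\sqrt n$ converge along subsequences. The limits are exactly the \emph{multiplicative $\Xi$-coalescents} defined below, and convergence is equivalent to the weak convergence of one explicit sequence of finite measures (Theorem~\ref{thm:main}). The deterministic blow-up $1/(1-t)$ is the case where $\Xi$ is a unit mass at the origin, which is the place of Kingman's coalescent in the classical theory.

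We then determine the limits for all $\Lambda$-dynamic random graphs (Theorem~\ref{thm:lambda}) and for a large class of $\Theta$-dynamic random graphs (Theorem~\ref{thm:theta}). We also encode the limit by the excursions of a two-parameter process (Theorem~\ref{thm:exc}). Remark~\ref{rem:lit} compares these results with earlier work.

Section~\ref{sec:model} contains the definitions and results. In Section~\ref{sec:proofs} we represent the components as a join of independent random partitions, outline the argument, and give the proofs. Some elementary facts are collected in Section~\ref{sec:aux}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $(m)_k=m(m-1)\cdots(m-k+1)$, and $\|\cdot\|$ for the norm of $\ell^2$. Throughout,
\[
h(r):=\frac r{1+r},\qquad h(\infty):=1 .
\]
This function is increasing and $1$-Lipschitz. The \emph{join} of a family of partitions is their finest common coarsening. We write $D(S)$ for the space of c\`adl\`ag paths $[0,\infty)\to S$ with the Skorokhod topology. Constants $C$ may change from line to line.

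\section{Model and main results}\label{sec:model}

\subsection{Exchangeable dynamic random graphs}

\begin{definition}
Let $\nu_n$ be a finite measure on the graphs with vertex set $[n]$ that is invariant under relabelling. The \emph{exchangeable dynamic random graph} $G^n$ starts without edges and, at rate $\nu_n(H)$, is replaced by its union with $H$. We denote by $\Pi^n_t$ the partition of $[n]$ into the components of $G^n_t$.
\end{definition}

Only the components of $H$ affect $\Pi^n$, so we also regard $\nu_n$ as a measure on partitions. The definition covers the edgewise, vertexwise and global transitions of \cite{Crane} whenever they only add edges.

Our main example is the \emph{$\Theta$-dynamic random graph} of \cite{ABC}, where $\Theta$ is a finite measure on $[0,1]\times(0,1]$. At rate $u^{-2}\Theta(\mathrm du,\mathrm dq)$, $u>0$, every vertex is selected with probability $u$ and every selected pair is joined with probability $q$. Each pair is also joined at rate $\int_{\{u=0\}}q\dd\Theta$. The case $\Theta=\Lambda\otimes\delta_1$ is the \emph{$\Lambda$-dynamic random graph}.

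For a partition $\pi$ of $[n]$ with block sizes $b_1\geqslant b_2\geqslant\cdots$, set
\[
r(\pi):=\frac1n\sum_i b_i(b_i-1),\qquad x(\pi):=\Big(\frac{b_1-1}{\sqrt n},\frac{b_2-1}{\sqrt n},\dots\Big),\qquad z(\pi):=(r(\pi),x(\pi)),
\]
where $x(\pi)$ is padded with zeros. The susceptibility of $\pi$ is $1+r(\pi)$. The point $z(\pi)$ lies in
\[
\K_0:=\big\{(r,x):\ x_1\geqslant x_2\geqslant\cdots\geqslant0,\ \|x\|^2\leqslant r<\infty\big\},
\]
which we equip with the product topology. The sets $\{r\leqslant M\}$ are compact, and on them coordinatewise convergence of $x$ is uniform. Let $\K:=\K_0\cup\{\partial\}$ be the one-point compactification, with $r(\partial):=\infty$. We write $o:=(0,0)$ and $h(z):=h(r(z))$. The quantity
\[
\rho(z):=r-\|x\|^2
\]
is the \emph{dust} of $z\in\K_0$. It accounts for the blocks of size $o(\sqrt n)$. The process we study is
\[
Z^n_t:=z(\Pi^n_t).
\]

\subsection{Multiplicative $\Xi$-coalescents}

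A \emph{configuration} consists of a number $\theta\geqslant0$ and a countable family $(z_j)$ in $\K$ with $\sum_jh(z_j)<\infty$.

\begin{definition}\label{def:join}
The \emph{join} of a configuration is the following random element $Z$ of $\K$. If some $z_j=\partial$, then $Z:=\partial$. Otherwise write $z_j=(r_j,x_j)$ and $\rho_j=\rho(z_j)$, and put
\[
a:=\theta+\sum_jh(\rho_j),\qquad s_j:=1+\rho_j .
\]
If $a\geqslant1$, then $Z:=\partial$. If $a<1$, let $s:=1/(1-a)$, so that $s\geqslant s_j$ for all $j$. Each pair $e=(j,i)$ with $x_e:=x_{j,i}>0$ is a \emph{particle} of \emph{weight} $w_e:=x_e/s_j$. Take independent standard exponential variables $T_{ef}$, one for each pair of particles. Link $e=(j,i)$ and $f=(j',i')$ if
\begin{equation}\label{eq:link}
T_{ef}\leqslant w_ew_f\,\big(s-s_j\1_{j=j'}\big).
\end{equation}
A component $A$ of the resulting graph has \emph{mass} $s\sum_{e\in A}w_e$. With $X$ the ranked sequence of masses, we set $Z:=(s-1+\|X\|^2,X)$.
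\end{definition}

Proposition~\ref{prop:static} shows that $\|X\|<\infty$ almost surely.

\begin{definition}\label{def:coal}
Let $\Xi$ be a finite measure on $\K$ and $\theta:=\Xi(\{o\})$. Let $(t_j,z_j)_{j\geqslant1}$ be a Poisson process on $(0,\infty)\times(\K\setminus\{o\})$ with intensity $\mathrm dt\;\Xi(\mathrm dz)/h(z)$. The \emph{multiplicative $\Xi$-coalescent} started at $z_0\in\K$ is the process $(Z_t)_{t\geqslant0}$, where $Z_t$ is the join of the configuration formed by the number $\theta t$, the point $z_0$ and all $z_j$ with $t_j\leqslant t$. The same variables $T_{ef}$ are used for all $t$. Unless stated otherwise, $z_0=o$.
\end{definition}

We write $s_t$ and $X_t$ for the values of $s$ and $X$ at time $t$, and we work with a c\`adl\`ag modification. Two special cases explain the dynamics.

The atom $\theta$ drives binary mergers. Under its action the susceptibility of the dust grows as $\dot s=\theta s^2$, a block of mass $m$ absorbs dust at speed $\theta sm$, and blocks of masses $m,m'$ merge at rate $\theta mm'$.

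Next, let
\[
\iota(y):=\big(y^2,(y,0,0,\dots)\big)\quad\text{for }y\in[0,\infty),\qquad\iota(\infty):=\partial .
\]
A point $z_j=\iota(y)$ creates a new block of mass $sy$, which absorbs each existing block of mass $m$ independently with probability $1-\ee^{-ym}$. This is a multiple merger. A general point $z_j$ causes simultaneous multiple mergers and adds dust.

\subsection{The classification}

Define a finite measure $\Xi_n$ on $\K$, with total mass $\lambda_n$, by
\[
\int\varphi\dd\Xi_n:=\int h(z(\pi))\,\varphi(z(\pi))\,\nu_n(\mathrm d\pi).
\]

\begin{theorem}[Classification of scaling limits]\label{thm:main}
Let $(\nu_n)$ be arbitrary and $\tau_n>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every finite measure $\Xi$ on $\K$, the multiplicative $\Xi$-coalescent is a Feller process. Its law when started at $o$ determines $\Xi$.
\item The processes $(Z^n_{\tau_nt})_{t\geqslant0}$ converge in distribution in $D(\K)$ if and only if $\tau_n\Xi_n$ converges weakly to a finite measure $\Xi$. The limit is then the multiplicative $\Xi$-coalescent. Every $\Xi$ occurs.
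\item If $\tau_n\lambda_n\to0$, then $r(\Pi^n_{\tau_n})\to0$ in probability. If $\tau_n\lambda_n\to\infty$, then $r(\Pi^n_{\tau_n})\to\infty$ in probability.
\item If $\tau_n\Xi_n\to\Xi$ and $\Xi$ is carried by $\{z\in\K_0\setminus\{o\}:\rho(z)=0\}$, then $(x(\Pi^n_{\tau_nt}))_{t\geqslant0}$ converges in distribution to $X$ in $D(\ell^2)$.
\end{enumerate}
These statements also hold along subsequences of $n$.
\end{theorem}

Since $\K$ is compact, the measures $\Xi_n/\lambda_n$ are always relatively compact. Thus every sequence of exchangeable dynamic random graphs with $\lambda_n>0$ has a subsequence that converges, on the time scale $1/\lambda_n$, to a non-constant multiplicative $\Xi$-coalescent.

\begin{remark}
Consistency in $n$ does not reduce the class of subsequential limits. Given $\Xi$, choose $\Xi^{(k)}\to\Xi$ carried by finitely many dust-free points of $\K_0\setminus\{o\}$, each with finitely many blocks. For every $k$, at rate $\sqrt{n_k}\,\Xi^{(k)}(\mathrm dz)/h(z)$, add disjoint cliques on $\mathbb N$, each vertex entering the $i$-th with probability $x_i/\sqrt{n_k}$. Let $n_k$ grow fast enough. Then level $k$ contributes $\Xi^{(k)}+o(1)$ to $\Xi_{n_k}/\sqrt{n_k}$. The lower levels contribute at most their total rate divided by $\sqrt{n_k}$, and the higher ones at most $\sum_{l>k}(n_k/n_l)^{1/2}\int(1+r)\dd\Xi^{(l)}$. Both bounds tend to $0$, so $\Xi_{n_k}/\sqrt{n_k}\to\Xi$.
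\end{remark}

\subsection{Results for $\Lambda$- and $\Theta$-dynamic random graphs}

For $\alpha\in(0,2)$, let $X^\alpha$ be the sequence of masses in the multiplicative $\Xi$-coalescent for which $\Xi$ is the image of $y^{\alpha-1}(1+y^2)^{-1}\mathrm dy$ under $\iota$. This process has no dust and starts at $0$. At rate $y^{\alpha-3}\mathrm dy$ a block of mass $y$ arrives and absorbs each existing block of mass $m$ with probability $1-\ee^{-ym}$.

For a finite measure $\Lambda\neq0$ on $[0,1]$, put
\[
\Phi(n):=\int\frac{n}{1+nu^2}\,\Lambda(\mathrm du),\qquad F(v):=\Lambda([0,v]).
\]

\begin{theorem}\label{thm:lambda}
For the $\Lambda$-dynamic random graph, there is a time scale on which $Z^n$ converges in $D(\K)$ to a non-constant limit if and only if $\Phi$ is regularly varying at infinity. Its index can then be written as $1-\alpha/2$ with $\alpha\in[0,2]$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
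\item If $\alpha=0$, then $Z^n_{t/\Phi(n)}$ converges to the deterministic process that equals $(t/(1-t),0)$ for $t<1$ and $\partial$ afterwards.
\item If $0<\alpha<2$ and $\tau_n:=1/(\alpha nF(n^{-1/2}))$, then $x(\Pi^n_{\tau_nt})$ converges to $X^\alpha_t$ in $D(\ell^2)$.
\item If $\alpha=2$, then $Z^n_{t/\Phi(n)}$ converges to the process that jumps from $o$ to $\partial$ at rate $1$.
\end{enumerate}
For $\alpha<2$, the condition on $\Phi$ holds if and only if $F$ is regularly varying at $0$ with index $\alpha$.
\end{theorem}

Let $\psi(c)$ be the survival probability of a Galton--Watson process with Poisson$(c)$ offspring, and $\psi(\infty):=1$.

\begin{theorem}\label{thm:theta}
Let $\Lambda$ be the first marginal of $\Theta$. Assume that $F$ is regularly varying at $0$ with index $\alpha\in(0,2)$. Assume also that the law of $q/u$ under $\Theta(\,\cdot\mid u\leqslant v)$ converges weakly on $[0,\infty]$ to some $Q$ as $v\downarrow0$. With $\tau_n$ as in Theorem~\ref{thm:lambda}\textup{(ii)}, $x(\Pi^n_{\tau_nt})$ converges in $D(\ell^2)$. The limit evolves like $X^\alpha$, except that blocks of mass $y\,\psi(cy^2)$ arrive at rate $y^{\alpha-3}\mathrm dy\,Q(\mathrm dc)$.
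\end{theorem}

If $\Theta$ is a product measure, then $Q=\delta_\infty$. The limit is then $X^\alpha$, whatever the law of the edge probability.

We next describe the limit by excursions. Suppose that $\Xi$ is carried by $\iota([0,\infty))$, and write $z_j=\iota(y_j)$ in Definition~\ref{def:coal}. Given these points, let $\xi_j$ be independent exponential variables with rates $y_j$. For $t<1/\theta$ and $v\geqslant0$, set
\[
Y_t(v):=\sum_{j:\,t_j\leqslant t}y_j\1_{\xi_j\leqslant v}-(1-\theta t)v .
\]
The sum is finite because $\sum_{t_j\leqslant t}y_j^2<\infty$. The \emph{excursions} of $Y_t$ are the connected components of the open set $\{v>0:Y_t(v-)>\inf_{v'<v}Y_t(v')\}$.

\begin{theorem}[Excursion representation]\label{thm:exc}
The ranked excursion lengths of $Y_t$, as a process in $t\in[0,1/\theta)$, have the same finite-dimensional distributions as $(X_t)$.
\end{theorem}

For the model of \cite{ABC} we obtain the following picture.

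\begin{corollary}[The critical window in the beta case]\label{cor:beta}
Let $\Lambda(\mathrm du)=u^{\alpha-1}(1-u)^{\beta-1}\mathrm du$ with $\alpha\in(0,1)$ and $\beta>0$. Then
\[
\big(x(\Pi^n_{tn^{\alpha/2-1}})\big)_{t\geqslant0}\Longrightarrow(X^\alpha_t)_{t\geqslant0}\qquad\text{in }D(\ell^2).
\]
With $\gamma:=\Gamma(\alpha)/(1-\alpha)$, the two largest masses satisfy
\[
t^{-1/\alpha}X^\alpha_{t,1}\to\gamma^{1/\alpha},\qquad t^{-1/\alpha}X^\alpha_{t,2}\to0\qquad\text{in probability as }t\to\infty.
\]
\end{corollary}

So one component takes the lead at times of order $n^{\alpha/2-1}$, long before the time scale $n^{\alpha-1}$ of \cite{ABC}. The constant $\gamma$ is the rate at which singletons disappear in their law of large numbers.

\begin{remark}[Comparison to earlier work]\label{rem:lit}
Lemaire \cite{Lemaire} studies a multiplicative coalescent with multiple mergers on $[n]$, including the largest block in its critical window. There the law of the number of vertices in a merger does not depend on $n$. Critical limits for random intersection graphs and bipartite configuration models are obtained in \cite{Federico,Clancy}. The latter model is the join of two random partitions. Aldous and Pittel \cite{AP} study a random graph with immigrating vertices and binary mergers.

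Given the points $y_j$, the law of $X^\alpha_t$ at a fixed time is of the type found by Dhara, van der Hofstad and van Leeuwaarden \cite{DHL} for percolation on scale-free configuration models. For binary mergers, the simultaneous encoding by excursions goes back to Armend\'ariz and is proved in \cite{BM,Limic,MR}. Our walk $Y_t$ is Limic's, with immigration added. To our knowledge, the processes of Definition~\ref{def:coal} and Theorem~\ref{thm:main} are new.
\end{remark}

\begin{remark}[Scope]
Our results follow the graph until its susceptibility diverges. When $\Xi$ is concentrated at $o$, they locate the divergence but do not resolve a narrower window around it, such as the one in \cite{Aldous}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Representation by layers and paths}

A \emph{layer} is a deterministic partition of $[n]$, relabelled by a uniform random permutation. Condition on the block sizes of the partitions added up to time $t$. Then $\Pi^n_t$ is the join of finitely many independent layers.

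Fix independent layers $\pi_j$. A \emph{block} now means a non-singleton block of a layer, tagged with that layer. A \emph{path} of length $l\geqslant0$ is a sequence
\[
(v_0,B_1,v_1,\dots,B_l,v_l)
\]
of distinct vertices and distinct blocks with $v_{p-1},v_p\in B_p$. Consecutive blocks of a path lie in different layers. Two vertices lie in the same part of the join if and only if a path connects them.

Give each block a weight $\omega_B\geqslant0$, and each path the product of the weights of its blocks. Put
\[
r_j(\omega):=\frac1n\sum_{B\in\pi_j}\omega_B\,(|B|)_2,\qquad a(\omega):=\sum_jh(r_j(\omega)).
\]
Path counting is a standard way to bound susceptibilities \cite{Janson,JR}. We need the following version, which has no error term.

\begin{lemma}\label{lem:paths}
If $a(\omega)<1$, the expected total weight of all paths is at most $n/(1-a(\omega))$.

Suppose moreover that $a(\omega)\leqslant1-c$, and that $B\neq B'$ are blocks of weight at least $c$ and size at least $c\sqrt n$. Then, with $C=C(c)$ and for large $n$,
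\begin{enumerate}[label=\textup{(\roman*)}]
\item the paths that meet $B$ exactly in their first vertex have expected total weight at most $C\sqrt n$;
\item those that also meet $B'$ exactly in their last vertex have expected total weight at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the word $j_1\cdots j_l$ of the layers used. It has no two equal neighbours, and $l<n$. Let $l_j$ be the number of occurrences of $j$. There are $(n)_{l+1}$ choices of the vertices. Layer $j$ must place $l_j$ disjoint pairs of them in distinct blocks. For given blocks this has probability $\prod_B(|B|)_2/(n)_{2l_j}$.

A layer has at most $N=\lfloor n/2\rfloor$ blocks. By Maclaurin's inequality, the sum of $\prod_B\omega_B(|B|)_2$ over ordered $l_j$-tuples of distinct blocks is at most
\[
(N)_{l_j}\Big(\frac{nr_j(\omega)}N\Big)^{l_j}\leqslant(nr_j(\omega))^{l_j}\prod_{i=0}^{l_j-1}\Big(1-\frac{2i}n\Big).
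\]
Hence the expected weight of the paths with this word is at most
\[
n\prod_{p=1}^lr_{j_p}(\omega)\cdot\prod_{p=1}^l\Big(1-\frac pn\Big)\cdot\prod_j\prod_{i=0}^{l_j-1}\Big(1-\frac{2i+1}n\Big)^{-1}.
\]
The $(i+1)$-st occurrence of a letter is at a position $p\geqslant2i+1$. So the last two factors together are at most $1$. Summing over words with Lemma~\ref{lem:words} proves the first claim.

A path in (i) can be extended through $B$ in $|B|-1$ ways. A path in (ii) can be extended through $B$ and $B'$ in at least $(|B|-1)(|B'|-2)$ ways. All these extensions are distinct paths, so (i) and (ii) follow from the first claim.
\end{proof}

\subsection{Structure of the proof and heuristics}

Split the blocks into \emph{hubs}, of size of order $\sqrt n$, and \emph{dust}. Let $\rho_j$ be the contribution of the dust to $r(\pi_j)$. The expected number of dust paths from a given vertex through the layers $j_1,\dots,j_l$ is about $\rho_{j_1}\cdots\rho_{j_l}$. Summing over words gives the susceptibility $s=1/(1-\sum_jh(\rho_j))$. In other words, one minus the inverse susceptibility is additive over the layers.

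The same sum, with constraints on the first and last letters, gives the amount of dust attached to a hub. It also gives the mean number of dust paths between two hubs, which is the right-hand side of \eqref{eq:link}.

We first make this precise for deterministic block sizes, by the method of moments. Lemma~\ref{lem:paths} controls long paths and small hubs. Theorem~\ref{thm:main} then follows from the convergence of the Poissonian input, because the current state can be treated as one more layer.

\subsection{Rigorous argument for deterministic block sizes}

\begin{proposition}\label{prop:static}
For each $n$, let $\Pi^n$ be the join of finitely many independent layers $\pi^n_j$, and put $z^n_j:=z(\pi^n_j)$. Suppose that, for some configuration $(\theta,(z_j))$,
\begin{equation}\label{eq:input}
\sum_jh(z^n_j)\,\delta_{z^n_j}\longrightarrow\theta\delta_o+\sum_jh(z_j)\,\delta_{z_j}\qquad\text{weakly on }\K.
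\end{equation}
Then the join $Z$ of this configuration is well defined, and $z(\Pi^n)$ converges to $Z$ in distribution.
\end{proposition}

Every configuration arises in \eqref{eq:input}, by Lemma~\ref{lem:approx}. Before the proof, we show that overlapping dust paths are negligible.

Suppose that a fixed finite set of blocks, each of size $O(\sqrt n)$, has been declared hubs, and call all other blocks dust. Assume that the dust blocks have size at most $\delta_n\sqrt n$ with $\delta_n\to0$, and that $\sum_jr(\pi^n_j)$ is bounded.

We consider tuples of a fixed number of dust paths of bounded length. Each end of each path is prescribed to be either \emph{free} or \emph{anchored} at a given hub, which must then contain the end vertex. The two ends of one path are not anchored at the same hub. Some free ends of different paths may be \emph{tied}, that is, required to be the same vertex. The two ends of one path are never tied to each other. Let $m$ be the number of free ends, where tied ends count once. Two paths are \emph{twins} if, up to reversal, they coincide, have the same anchors, and have all their corresponding free ends tied.

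\begin{lemma}\label{lem:overlap}
The expected number of tuples containing two paths that share a vertex or a dust block, but are not twins, is $o(n^{m/2})$.
\end{lemma}

\begin{proof}
The vertices, blocks and incidences used by a tuple, anchors included, form a bipartite graph. There are boundedly many possible shapes, so we fix one. Let $d_B$ be the degree of the block $B$. The \emph{items} at a vertex $v$ are its incidences and the free ends located at $v$, tied ends counting once. Let $i(v)$ be their number. Each path through $v$ uses exactly two items at $v$. Thus $i(v)\geqslant2$ and $\sum_vi(v)=m+\sum_Bd_B$.

For given vertices and blocks, all incidences are present with probability at most $(1+o(1))\prod_B(|B|)_{d_B}n^{-d_B}$. A hub contributes a factor $O(n^{-d_B/2})$. For $d\geqslant2$,
\[
\sum_{B\text{ dust}}(|B|)_d\,n^{-d}\leqslant C\delta_n^{\,d-2}n^{-d/2}.
\]
The expected number of tuples of the given shape is therefore at most
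\[
Cn^{m/2}\prod_vn^{1-i(v)/2}\prod_{B\text{ dust}}\delta_n^{\,d_B-2}.
\]
This is $o(n^{m/2})$ unless $i(v)=2$ for all $v$ and $d_B=2$ for all dust blocks. In that case, two paths that share a vertex use the same two items there, and two paths that share a dust block use the same two of its vertices. Following them in both directions shows that they are twins.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Discard all $z_j=o$. Away from $o$, \eqref{eq:input} means convergence of point configurations. We can thus number the layers so that $z^n_j\to z_j$ for each index $j$ of the limit family, and so that, for every $\varepsilon>0$ and large $n$, only layers from a fixed finite set of these indices have $r>\varepsilon$. If some $z_j=\partial$, then $r(\Pi^n)\geqslant r(\pi^n_j)\to\infty$ and we are done. Otherwise $\sum_jr(\pi^n_j)$ is bounded.

List the particles as $e_1,e_2,\dots$. For $e=(j,i)$, let $B_e$ be the $i$-th largest block of layer $j$. Let $k_n$ tend to the number of particles, so slowly that
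\[
\sum_{p\leqslant k_n}\big|(|B_{e_p}|)_2/n-x_{e_p}^2\big|\to0 .
\]
The blocks $B_{e_p}$ with $p\leqslant k_n$ are the hubs, and all other blocks are dust. Let $\rho^n_j$ be the contribution of the dust to $r(\pi^n_j)$, and $\delta_n\sqrt n$ the size of the largest dust block. Then
\begin{equation}\label{eq:dust}
\delta_n\to0,\qquad\rho^n_j\to\rho_j\ \text{ for each }j,\qquad a_n:=\sum_jh(\rho^n_j)\to a .
\end{equation}
For the last limit, note that $h(z^n_j)-h(\rho^n_j)$ is at most the contribution of the hubs to $r(\pi^n_j)$. These contributions have uniformly small tails in $j$. Hence $\sum_jh(z^n_j)-a_n\to\sum_j(h(z_j)-h(\rho_j))$, and we apply \eqref{eq:input}.

\medskip\noindent\emph{Step 1: finitely many hubs and $a<1$.}
This step uses only \eqref{eq:dust}, the boundedness of $\sum_jr(\pi^n_j)$, and $|B_e|/\sqrt n\to x_e$. Give the dust weight $1+\varepsilon$ and the hubs weight $\varepsilon$. For small fixed $\varepsilon$, $a(\omega)$ stays bounded away from $1$.

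Fix $L$, and count the dust paths of length at most $L$ of three kinds. Let $N$ count those with two free ends, and $N_e$ those with the first end anchored at $B_e$ and the last end free. For each pair $\{e,f\}$, taken in one fixed order, let $N_{ef}$ count those anchored at $B_e$ and $B_f$.

Consider a joint moment of the variables $N/n$ and $N_e/\sqrt n$ and of falling factorials of the $N_{ef}$. By Lemma~\ref{lem:overlap} without ties, only tuples of disjoint paths matter. For given lengths, the expected number of such tuples is
\[
(n)_V\sum\frac{\prod_B(|B|)_{d_B}}{\prod_j(n)_{D_j}} .
\]
Here $V$ is the number of vertices and $D_j$ the number of incidences in layer $j$. The sum runs over choices of distinct dust blocks such that any two blocks meeting at a vertex of the tuple lie in different layers. After normalisation, allowing a dust block to be repeated changes the sum by $O(\delta_n^2)$.

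So the moment factorises up to $o(1)$. Each path contributes a factor $x_e$ per anchor, times a sum over words of length at most $L$ with letter weights $\rho^n_j$. These words have no equal neighbours, also after the layers of the anchors are attached at their ends. By the method of moments, $N/n$ and $N_e/\sqrt n$ are asymptotically constant, and the $N_{ef}$ are asymptotically independent Poisson variables. By Lemma~\ref{lem:words} and the choice of $\varepsilon$, the words longer than $L$ have total weight at most $C(1+\varepsilon)^{-L}$. The same lemma shows that, as $n\to\infty$ and then $L\to\infty$, the two constants and the Poisson means tend to
\begin{equation}\label{eq:means}
s,\qquad sw_e,\qquad w_ew_f(s-s_j\1_{j=j'}),
\end{equation}
respectively, where $j$ and $j'$ are the layers of $e$ and $f$.

We now pass from paths to components. Let $\mathcal D$ be the partition generated by the dust, and $M_e$ the union of the parts of $\mathcal D$ that meet $B_e$. Distances refer to dust paths. Lemma~\ref{lem:paths}, applied to shortest paths, gives three bounds.
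\begin{itemize}
\item The expected number of ordered pairs at a finite distance greater than $L$ is at most $Cn(1+\varepsilon)^{-L}$.
\item The expected number of vertices of $M_e$ at distance greater than $L$ from $B_e$ is at most $C\sqrt n(1+\varepsilon)^{-L}$.
\item The probability that $B_e$ and $B_f$ are at a finite distance greater than $L$ is at most $C(1+\varepsilon)^{-L}$.
\end{itemize}
By Lemma~\ref{lem:overlap}, the expected number of pairs of distinct paths counted by $N$ with the same ends is $o(n)$. Likewise, the expected number of pairs of distinct paths counted by the $N_e$ with the same last vertex is $o(\sqrt n)$. Letting $n\to\infty$ and then $L\to\infty$, we get, in probability,
\[
1+r(\mathcal D)\to s,\qquad|M_e|/\sqrt n\to sw_e,\qquad|M_e\cap M_f|/\sqrt n\to0\quad(e\neq f).
\]
By \eqref{eq:means}, the graph that links $e$ and $f$ when $M_e\cap M_f\neq\varnothing$ converges in distribution to the graph \eqref{eq:link}.

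Next, the largest part of $\mathcal D$ has size $o(\sqrt n)$ in probability. To see this, let $n_v$ be the number of vertices within distance $L$ of $v$. Lemma~\ref{lem:overlap}, for two paths with tied first ends, gives $\E\sum_vn_v^2=o(n^{3/2})$. Suppose that some part has size at least $\eta\sqrt n$. Then either $\eta^2n/2$ ordered pairs are at a finite distance greater than $L$, or $\sum_vn_v^2\geqslant\eta^3n^{3/2}/4$ by Cauchy--Schwarz. Both events have vanishing probability as $n\to\infty$ and then $L\to\infty$.

The parts of $\Pi^n$ are the unions of the $M_e$ over the components of the graph above, and the parts of $\mathcal D$ outside $\bigcup_eM_e$. The parts of $\mathcal D$ inside $\bigcup_eM_e$ contribute $o(\sqrt n)\cdot O(\sqrt n)/n$ to $r(\mathcal D)$. Hence $z(\Pi^n)\Rightarrow Z$.

\medskip\noindent\emph{Step 2: infinitely many hubs and $a<1$.}
Let $\Pi^{n,k}$ be the join obtained when the hubs $B_{e_p}$ with $p>k$ are dissolved into singletons. By Step 1, $z(\Pi^{n,k})\Rightarrow Z^k$, where $Z^k$ is built from the first $k$ particles with the same $s$ and $s_j$.

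Put $\eta_k:=\sum_{p>k}x_{e_p}^2$ and $c:=(1-a)/4$. Fix $k_0$ with $\eta_{k_0}\leqslant c$, and call the first $k_0$ hubs \emph{heavy}. All other blocks, including the dust, are \emph{light}. For $k>k_0$, choose weights as follows. Heavy hubs get a weight $\varepsilon$ with $\varepsilon\eta_0\leqslant c$, the hubs $B_{e_p}$ with $p>k$ get $1+c/\eta_k$, and all other blocks get $1$. Then $\limsup_na(\omega)\leqslant a+3c=1-c$. A light path through one of the hubs to be dissolved has weight at least $c/\eta_k$.

For heavy $e$, let $M_e$ be the set of vertices joined to $B_e$ by a light path. Define $M'_e$ in the same way after dissolving. Let $P$ be the number of ordered pairs joined by a light path before dissolving, but not after. Lemma~\ref{lem:paths}, applied to shortest light paths, gives for large $n$
\[
\E P\leqslant Cn\eta_k,\qquad\E|M_e|\leqslant C\sqrt n,\qquad\E|M_e\setminus M'_e|\leqslant C\sqrt n\,\eta_k,
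\]
\[
\mathbb P\big(M_e\cap M_f\neq\varnothing,\ M'_e\cap M'_f=\varnothing\big)\leqslant C\eta_k ,
\]
with $C$ independent of $k$.

Suppose that the last event occurs for no heavy pair. Then two vertices of $\bigcup_eM'_e$ that are together in $\Pi^n$ are also together in $\Pi^{n,k}$. Hence
\[
0\leqslant n\big(r(\Pi^n)-r(\Pi^{n,k})\big)\leqslant P+2\sum_e|M_e|\cdot\sum_e|M_e\setminus M'_e| ,
\]
where the sums run over heavy hubs. By Lemma~\ref{lem:merge}, $z(\Pi^{n,k})$ thus approximates $z(\Pi^n)$ in probability, as $n\to\infty$ and then $k\to\infty$.

The number $n(1+r(\Pi^n))$ is at most the number of light paths plus $(\sum_e|M_e|)^2$. So $r(\Pi^n)$ is tight, and therefore so is $r(Z^k)$. By monotone convergence, $r(Z^k)\uparrow s-1+\|X\|^2$, which is thus finite almost surely. Each component of the infinite graph is an increasing union of components of the finite ones. Hence $\liminf_kX^k_i\geqslant X_i$ for all $i$. Together with $\|X^k\|\leqslant\|X\|$, this gives $Z^k\to Z$ almost surely. It follows that $z(\Pi^n)\Rightarrow Z$.

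\medskip\noindent\emph{Step 3: $a\geqslant1$.}
Fix $a'\in(0,1)$. Dissolve all hubs, and then dissolve dust blocks one at a time. Each such block lowers $a_n$ by at most $\delta_n^2$, so we can arrange that $a_n\to a'$. By Step 1, the susceptibility of the resulting finer partition tends to $1/(1-a')$. Letting $a'\uparrow1$ shows that $r(\Pi^n)\to\infty$ in probability.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $Z$ be the join of a configuration and $R:=\theta+\sum_jr(z_j)$. Then $r(Z)\geqslant R$. If $R<1$, then $\E\,r(Z)\leqslant R/(1-R)$.
\end{lemma}

\begin{proof}
For the first claim we may assume $Z\neq\partial$. Then
\[
s-1=as=\theta s+\sum_j\rho_j\frac s{s_j}\geqslant\theta+\sum_j\rho_j,\qquad\|X\|^2\geqslant\sum_e(sw_e)^2\geqslant\sum_j\|x_j\|^2 .
\]
For the second claim, take layers satisfying \eqref{eq:input}. Lemma~\ref{lem:paths} with $\omega\equiv1$ gives $\E(1+r(\Pi^n))\leqslant1/(1-\sum_jh(z^n_j))$. Now apply Proposition~\ref{prop:static} and Fatou's lemma.
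\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_t\varphi(z)$ be the expectation of $\varphi(Z_t)$ when $z_0=z$.

\medskip\noindent\emph{Markov property.}
The state $\partial$ is absorbing. Condition on the history up to time $t$, and let $t'>t$ with $Z_{t'}\neq\partial$. The $T_{ef}$ are memoryless. So two components of total weights $W,W'$ are linked during $(t,t']$ with probability $1-\exp(-WW'(s_{t'}-s_t))$. A component and a new particle $f$ are linked with probability $1-\exp(-Ww_fs_{t'})$. All these events are independent given the Poisson points.

The state $Z_t$ has dust $s_t-1$ and masses $s_tW$, and $h(s_t-1)=1-1/s_t$ is the value of $a$ at time $t$. So the probabilities above are those of the join of $Z_t$ with $\theta(t'-t)$ and the new points. Thus $Z$ is Markov with semigroup $(P_t)$.

\medskip\noindent\emph{Convergence and Feller property.}
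Absorb $\tau_n$ into $\nu_n$, and suppose that $\Xi_n\to\Xi$. Start $\Pi^n$ from a partition $\sigma_n$ with $z(\sigma_n)\to z$, and let $t_n\to t\geqslant0$. Consider the random measure $\sum h(z(\pi))\delta_{z(\pi)}$, the sum being over the partitions added up to time $t_n$. Its Laplace functional at a continuous $\varphi\geqslant0$ is
\[
\exp\Big(-t_n\int\frac{1-\ee^{-h\varphi}}h\dd\Xi_n\Big).
\]
The integrand is continuous on $\K$ if we give it the value $\varphi(o)$ at $o$. So this random measure converges in distribution to $\theta t\delta_o+\sum_{t_j\leqslant t}h(z_j)\delta_{z_j}$.

By Skorokhod's representation theorem we may assume that the convergence is almost sure. By invariance, relabelling $\sigma_n$ uniformly does not change the law of $Z^n$, so $\sigma_n$ is one more layer. Proposition~\ref{prop:static} now yields
\begin{equation}\label{eq:conv}
\E_{\sigma_n}\varphi(Z^n_{t_n})\longrightarrow P_t\varphi(z)\qquad\text{for all }\varphi\in C(\K).
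\end{equation}

By Lemma~\ref{lem:approx}, every $\Xi$ is the limit of some $\Xi_n$, and every $z$ is the limit of some $z(\sigma_n)$. A diagonal argument in \eqref{eq:conv} then shows that $P_t\varphi(z)$ is jointly continuous in $(t,z)$. The join of a single point $z$ with $\theta=0$ is $z$, so $P_0\varphi=\varphi$. Hence $(P_t)$ is a Feller semigroup.

By compactness, \eqref{eq:conv} also gives
\[
\sup_\sigma\big|\E_\sigma\varphi(Z^n_t)-P_t\varphi(z(\sigma))\big|\to0\qquad\text{for all }t\geqslant0,\ \varphi\in C(\K).
\]
Such convergence to a Feller semigroup, together with convergence of the initial states, implies convergence in $D(\K)$ \cite[Chapter 4, Theorem 2.11]{EK}. This proves sufficiency in (b), and that every $\Xi$ occurs.

\medskip\noindent\emph{The law determines $\Xi$.}
Let $\varphi\in C(\K)$ and $g:=h\varphi$. We claim that
\begin{equation}\label{eq:ident}
\lim_{t\downarrow0}t^{-1}P_tg(o)=\int\varphi\dd\Xi .
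\end{equation}
Fix $\delta\in(0,1)$. Call a Poisson point big if $r>\delta$, and let $P^\delta$ be the semigroup for the restriction of $\Xi$ to $\{r\leqslant\delta\}$. Two or more big points occur by time $t$ with probability $O(t^2)$. Since $P^\delta_tg\to g$ uniformly, the event of exactly one big point contributes $t\int_{r>\delta}\varphi\dd\Xi+o(t)$ to $P_tg(o)$.

The event of no big point contributes $(1+O(t))P^\delta_tg(o)$. Under $P^\delta$, the variable $R_t:=\theta t+\sum_{t_j\leqslant t}r(z_j)$ satisfies
\[
\E R_t=t\int_{r\leqslant\delta}(1+r)\dd\Xi,\qquad\E R_t^2\leqslant2\delta t\,\Xi(\K)+O(t^2).
\]
By Lemma~\ref{lem:bounds}, $\Delta:=r(Z_t)-R_t$ is nonnegative. On $\{R_t\leqslant1/2\}$, its conditional mean given the Poisson points is at most $2R_t^2$. On this event we use Lemma~\ref{lem:taylor} and $\min(r,r^2)\leqslant4R_t^2+2\Delta$. On its complement we use $|g(Z_t)-\varphi(o)R_t|\leqslant CR_t^2$. This gives
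\[
\E|g(Z_t)-\varphi(o)R_t|\leqslant\varepsilon\,\E R_t+C_\varepsilon\E R_t^2 .
\]
Divide by $t$, and let $t$, $\delta$ and $\varepsilon$ tend to $0$ in this order. We obtain \eqref{eq:ident}, which completes (a).

\medskip\noindent\emph{Part \textup{(c)} and necessity in \textup{(b)}.}
If $\tau_n\lambda_n\to0$, apply \eqref{eq:conv} with $\Xi=0$. Suppose that $\tau_n\lambda_n\to\infty$. We may assume that $\Xi_n/\lambda_n$ converges to a probability measure $\Xi$. For each $T$ and large $n$ we have $r(\Pi^n_{\tau_n})\geqslant r(\Pi^n_{T/\lambda_n})$, and the right-hand side converges in distribution to $r(Z_T)$. By Lemma~\ref{lem:bounds}, $r(Z_T)\geqslant\theta T+\sum_{t_j\leqslant T}r(z_j)$, which tends to infinity with $T$. This proves (c).

Now suppose that $Z^n_{\tau_n\cdot}$ converges in $D(\K)$. If $\tau_n\lambda_n$ were unbounded, then by (c) the limit would equal $o$ at time $0$ and $\partial$ at all positive times. This contradicts right-continuity. So $(\tau_n\Xi_n)$ is relatively compact. By sufficiency and (a), it has only one limit point.

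\medskip\noindent\emph{Part \textup{(d)}.}
Here $a=0$ at all times, so $Z_t\in\K_0$ and $r(Z_t)=\|X_t\|^2$ for each $t$, almost surely. Lemma~\ref{lem:merge} passes to the limit and gives $\|X_{t'}-X_t\|^2\leqslant r(Z_{t'})-r(Z_t)$ for $t\leqslant t'$. Hence $X$ has one-sided limits in $\ell^2$, and all values and left limits of $Z$ are dust-free. The map $(r,x)\mapsto x$ from $\K_0$ to $\ell^2$ is continuous at dust-free points. The continuous mapping theorem concludes the proof.
\end{proof}

\subsection{$\Lambda$- and $\Theta$-dynamic random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Let $z_{n,u}$ be the value of $z$ for a partition with one block of Binomial$(n,u)$ size and singletons otherwise. Put $y=\sqrt n\,u$. For $\varphi\in C(\K)$, we claim that
\begin{equation}\label{eq:binom}
\sup_{0<u\leqslant1}\Big|\frac{\E(h\varphi)(z_{n,u})}{h(y^2)}-\varphi(\iota(y))\Big|\to0 .
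\end{equation}
It suffices to consider sequences along which $y$ converges in $[0,\infty]$. If the limit $y_\infty$ is positive, then $z_{n,u}\to\iota(y_\infty)$ in probability, and the claim follows. If $y\to0$, then
\[
\E\,r(z_{n,u})=(1-1/n)y^2,\qquad\E\,r(z_{n,u})^2\leqslant y^2\big(y^2+4y/\sqrt n+2/n\big)=o(y^2),
\]
and Lemma~\ref{lem:taylor} applies.

Let $\mu_n$ be the probability measure on $[0,\infty]$ obtained from $\Phi(n)^{-1}n(1+nu^2)^{-1}\Lambda(\mathrm du)$ by the map $u\mapsto\sqrt n\,u$. We have $u^{-2}h(y^2)=n/(1+nu^2)$. The atom of $\Lambda$ at $0$ contributes $n\Lambda(\{0\})(\varphi(o)+o(1))$ to $\int\varphi\dd\Xi_n$. So \eqref{eq:binom} gives
\[
\frac1{\Phi(n)}\int\varphi\dd\Xi_n-\int\varphi\circ\iota\dd\mu_n\to0 .
\]
The map $\iota$ is a homeomorphism onto its image. By Theorem~\ref{thm:main}, a non-constant limit therefore exists on some time scale if and only if $\mu_n$ converges.

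For $c>0$,
\[
\frac{\Phi(cn)}{\Phi(n)}=\int\frac{c}{1+(c-1)h(y^2)}\,\mu_n(\mathrm dy).
\]
The integrand is continuous on $[0,\infty]$. Expanding at $c=1$ shows that these integrals determine all moments of $h(y^2)$, and hence the measure. Also, $\Phi(v)$ increases and $\Phi(v)/v$ decreases in $v$. So $\mu_n$ converges if and only if $\Phi$ is regularly varying, and the index then lies in $[0,1]$. The integrals equal $c^{1-\alpha/2}$ for the following limits:
\[
\delta_0\quad(\alpha=0),\qquad\kappa_\alpha\frac{y^{\alpha-1}}{1+y^2}\dd y\quad(0<\alpha<2),\qquad\delta_\infty\quad(\alpha=2),
\]
where $\kappa_\alpha:=\frac2\pi\sin\frac{\pi\alpha}2$. This proves (i) and (iii).

For $\alpha<2$ and $y>0$, convergence to these limits implies
\[
\frac{nF(y/\sqrt n)}{\Phi(n)}=\int_{[0,y]}(1+v^2)\,\mu_n(\mathrm dv)\longrightarrow
\begin{cases}1,&\alpha=0,\\ \kappa_\alpha y^\alpha/\alpha,&0<\alpha<2.\end{cases}
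\]
Thus $F$ is regularly varying with index $\alpha$. For $\alpha>0$ we also get $\tau_n\Phi(n)\to1/\kappa_\alpha$, so (ii) follows from Theorem~\ref{thm:main}(d).

Conversely, let $F$ be regularly varying with index $\alpha<2$. We have
\[
\Phi(n)=n\int_0^\infty F(y/\sqrt n)\,\frac{2y}{(1+y^2)^2}\dd y .
\]
By Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence, $\Phi(n)$ is asymptotic to a positive multiple of $nF(n^{-1/2})$. So it is regularly varying with index $1-\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Since $\alpha>0$, we have $\Lambda(\{0\})=0$. Use the coordinates $y=\sqrt n\,u$ and $c=q/u$. By assumption, the image of $\tau_nn\Theta$ converges vaguely on $[0,\infty)\times[0,\infty]$ to $y^{\alpha-1}\mathrm dy\,Q(\mathrm dc)$.

Let $z_{n,u,q}$ be the value of $z$ for the graph added in a $(u,q)$-event. Suppose that $(y,c)$ converges in $(0,\infty)\times[0,\infty]$. The number $m$ of selected vertices then satisfies $m/\sqrt n\to y$ and $mq\to cy^2$ in probability. By \cite{ER}, the largest component of $G(m,q)$ has $(\psi(cy^2)+o(1))m$ vertices and the second largest has $o(m)$, in probability. Hence $z_{n,u,q}\to\iota(y\psi(cy^2))$ in probability.

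So the events with $\delta\leqslant y\leqslant1/\delta$ contribute to $\tau_n\int\varphi\dd\Xi_n$ an amount that tends to
\[
\int_\delta^{1/\delta}\!\!\int(h\varphi)\big(\iota(y\psi(cy^2))\big)\,Q(\mathrm dc)\,y^{\alpha-3}\dd y .
\]
Setting $q=1$ can only increase $h(z_{n,u,q})$. By \eqref{eq:binom}, the remaining events thus contribute at most $C\mu_n([0,\delta)\cup(1/\delta,\infty])$. This vanishes as $n\to\infty$ and then $\delta\to0$. Hence $\tau_n\Xi_n$ converges to the required measure, and Theorem~\ref{thm:main}(d) applies.
\end{proof}

\subsection{The excursion representation}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Condition on the points $(t_j,y_j)$. At time $t$ we have $s=s_t=1/(1-\theta t)$. The particles are the $j$ with $t_j\leqslant t$, and $i,j$ are linked with probability $1-\exp(-sy_iy_j)$. Write $y_A=\sum_{j\in A}y_j$. We first assume that there are finitely many particles.

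\medskip\noindent\emph{One time.}
View $j$ as a customer who arrives at a single server at time $\xi_j$ and needs service time $sy_j$. The excursions of $Y_t$ are the busy periods. They partition the customers, and the busy period with customer set $A$ has length $sy_A$.

Let $\xi_A$ be its starting time, and $\eta_A$ the total idle time before $\xi_A$. For $j\in A$, let $d_j:=\xi_j-\xi_A$ be the offset of $j$. Then $\xi_A=\eta_A+s\sum_{A'\text{ before }A}y_{A'}$, so
\[
\sum_jy_j\xi_j=\sum_Ay_A\eta_A+s\sum_{\{A,A'\}}y_Ay_{A'}+\sum_jy_jd_j .
\]
The middle sum does not depend on the order of the busy periods.

For a given partition, the change of variables $\xi\mapsto(\eta,d)$ is piecewise linear with Jacobian $1$. Up to null sets, it is a bijection onto a product set: the $\eta_A$ are arbitrary positive numbers, and the offsets in each $A$ are those for which $A$ alone forms one busy period. The density $\prod_jy_j\ee^{-y_j\xi_j}$ therefore factorises. Given the partition and the offsets, the $\eta_A$ are independent exponential variables with rates $y_A$. Moreover, the partition has probability
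\[
\exp\Big(-s\sum_{\{A,A'\}}y_Ay_{A'}\Big)\prod_Ap(A),
\]
where $p(A)$ is the probability that $A$ alone forms one busy period.

The component partition of the graph satisfies the same formula, with $p(A)$ replaced by the probability that $A$ is connected. In both models the probabilities sum to $1$. By induction on $|A|$ the two functions $p$ agree, and so do the laws of the two partitions.

\medskip\noindent\emph{Several times.}
As $t$ increases, customers are added and service times grow. So the partitions before time $t$ are determined by the partition and the offsets at time $t$.

At a time $t'>t$, the busy periods do not change if each $A$ is replaced by one customer of weight $y_A$ who arrives at $\xi_A$. Indeed, both systems are busy during $(\xi_A,\xi_A+s_ty_A)$, and their cumulative inputs agree outside these intervals. Thus, given the history up to $t$, the law of the transition from $t$ to $t'$ depends on the past only through the weights $y_A$. The same is true for the graph.

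We show by induction on the number $k$ of parts at time $t$ that the two transition laws agree. Consider both models with these $k$ parts as the individual particles present at time $t$. Their laws agree at time $t$ and at time $t'$. Decompose the law at $t'$ according to the partition at $t$. The terms with fewer than $k$ parts agree by induction. The partition into $k$ parts has positive probability, so the remaining terms agree too.

\medskip\noindent\emph{Infinitely many particles.}
Keep only the first $k$ particles and let $k\to\infty$. The components of the infinite graph are increasing unions of those of the finite graphs. A point $v$ lies in an excursion if and only if $Y_t(v-)-Y_t(v')>0$ for some $v'<v$, and this difference increases with $k$ to its limit. So the open set defining the excursions of $Y_t$ is the increasing union of the corresponding sets for finite $k$. By compactness of closed subintervals, its components are increasing unions of busy periods. Their lengths are therefore the numbers $sy_A$, with $A$ ranging over the limiting partition.
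\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Here $F(v)\sim v^\alpha/\alpha$, so $\tau_n\sim n^{\alpha/2-1}$ and the first claim follows from Theorem~\ref{thm:lambda}.

For the second claim, put $T=t^{1/\alpha}$ and replace $(y_j,\xi_j)$ by $(Ty_j,\xi_j/T)$. This gives
\[
T^{-1}Y_t(Tv)=A(v)-v,\qquad A(v):=T^{-2}\sum_jy_j\1_{\xi_j\leqslant v},
\]
where the $(y_j,\xi_j)$ now form a Poisson process with intensity $T^2y^{\alpha-2}\ee^{-y\xi}\dd y\dd\xi$. By the law of large numbers and monotonicity,
\[
A(v)\to\int_0^\infty y^{\alpha-2}(1-\ee^{-vy})\dd y=\gamma v^{1-\alpha}
\]
in probability, locally uniformly in $v$. The function $\gamma v^{1-\alpha}-v$ is positive on $(0,\gamma^{1/\alpha})$ and strictly decreasing afterwards. Hence one excursion has length $\gamma^{1/\alpha}+o(1)$. For fixed $M$, all other excursions that start before $M$ have length $o(1)$.

Fix $\varepsilon>0$ and $M$ with $\Gamma(\alpha)M^{-\alpha}\leqslant1/6$. Split $[M,\infty)$ into cells of length $\varepsilon$. An excursion of length $l\geqslant\varepsilon$ in $[M,\infty)$ meets at most $3l/\varepsilon$ cells, and $A$ increases by $l$ over it. So $A$ increases by at least $\varepsilon/3$ over some cell. Over the cell $[v,v+\varepsilon]$, the increment of $A$ has mean at most $\varepsilon\Gamma(\alpha)v^{-\alpha}\leqslant\varepsilon/6$ and variance at most $T^{-2}\varepsilon\Gamma(1+\alpha)v^{-1-\alpha}$. By Chebyshev's inequality and a sum over the cells, such an excursion exists with probability $O(T^{-2})$. Theorem~\ref{thm:exc} concludes the proof.
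\end{proof}

\section{Some auxiliary results}\label{sec:aux}

A word is \emph{proper} if no two neighbouring letters are equal. The first formula below is the classical generating function of such words, known as Smirnov words \cite{FS}.

\begin{lemma}\label{lem:words}
Give finitely many letters $j$ weights $p_j\geqslant0$ with $a:=\sum_jh(p_j)<1$. Give each word, including the empty one, the product of the weights of its letters. The words $w$ for which $w$, $iw$ and $iwj$, respectively, are proper have total weights
\[
S=\frac1{1-a},\qquad\frac S{1+p_i},\qquad\frac{S-(1+p_i)\1_{i=j}}{(1+p_i)(1+p_j)} .
\]
\end{lemma}

\begin{proof}
Let $S$ be the weight of all proper words, and $S_j$ the weight of those ending in $j$. If only words of bounded length are counted, then $S_j\leqslant p_j(S-S_j)$, so $S\leqslant1+aS$. Hence $S$ is finite. Without the restriction, $S_j=p_j(S-S_j)$. This gives the first formula and, by symmetry, the second.

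Let $U$ be the third weight. Among the proper words that do not end in $j$, those starting with $i$ have weight $p_iU$ and the others have weight $U+\1_{i=j}$. Thus $S/(1+p_j)=(1+p_i)U+\1_{i=j}$.
\end{proof}

The next lemma is a variant of an inequality in \cite{Aldous}.

\begin{lemma}\label{lem:merge}
If $\pi$ is finer than $\pi'$, then $\|x(\pi')-x(\pi)\|^2\leqslant r(\pi')-r(\pi)$.
\end{lemma}

\begin{proof}
Let a part of $\pi'$ of size $b$ consist of parts of $\pi$ of sizes $b_1\geqslant b_2\geqslant\cdots$. Since $b_1(b-b_1)\geqslant\sum_{i\geqslant2}b_i^2$, we have
\[
(b-b_1)^2+\sum_{i\geqslant2}(b_i-1)^2\leqslant b^2-\sum_ib_i^2 .
\]
Sum over the parts of $\pi'$, and use that ranking does not increase distances in $\ell^2$.
\end{proof}

\begin{lemma}\label{lem:approx}
Every $z\in\K$ is the limit of $z(\sigma_n)$ for some partitions $\sigma_n$ of $[n]$ with $z(\sigma_n)\neq o$. Every configuration arises in \eqref{eq:input}. Every finite measure on $\K$ is the weak limit of $\Xi_n$ for some sequence $(\nu_n)$.
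\end{lemma}

\begin{proof}
For $z=\partial$, take a single block. For $z=(r,x)$, take blocks of sizes $1+\lfloor x_i\sqrt n\rfloor$ for $i\leqslant n^{1/4}$. Add $1+\lfloor\rho(z)\sqrt n\rfloor$ blocks of size $\lceil n^{1/4}\rceil$, and complete with singletons.

For a configuration, approximate a slowly growing number of the $z_j$ in this way, and add $\lfloor\theta n/2\rfloor$ layers whose only block is a pair.

Finally, by compactness, the points $z(\sigma)\neq o$ are $\varepsilon_n$-dense in $\K$ for some $\varepsilon_n\to0$. Move the mass of $\Xi$ to the nearest such points and divide by $h$. Let $\nu_n$ spread the mass at each point uniformly over the corresponding partitions.
\end{proof}

\begin{lemma}\label{lem:taylor}
For $\varphi\in C(\K)$ and $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $z=(r,x)\in\K_0$,
\[
|h(z)\varphi(z)-\varphi(o)r|\leqslant\varepsilon r+C_\varepsilon\min(r,r^2).
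\]
\end{lemma}

\begin{proof}
For small $r$, use $|\varphi(z)-\varphi(o)|\leqslant\varepsilon$ and $0\leqslant r-h(r)\leqslant r^2$. For all other $r$, the left-hand side is at most $2r\sup|\varphi|$.
\end{proof}

\end{document}
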